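\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calY}{\mathcal{Y}}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\dist}{dist}

\title{Chaotic front dynamics in a linearly coupled\\ three-component reaction-diffusion system}
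\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a single front can move chaotically in the singularly perturbed three-component gas-discharge system, in its original form with linear coupling. The known center manifold reductions for the speed of this front are at most planar, and the earlier proof of chaos uses a fourth component and a nonlinear coupling. For an open set of parameters we construct fronts whose speed performs large oscillations separated by arbitrarily prescribed numbers of small ones, up to a bound that can be taken as large as desired. The front dynamics has positive topological entropy, infinitely many traveling breathers coexist, and some fronts have no asymptotic speed. The mechanism is not a local bifurcation. When the essential spectrum is close to the origin, the equation for the speed contains a derivative of order one half, and this memory term turns a family of canard cycles into a chaotic set.
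\end{abstract}

\noindent\textbf{Keywords} Three-component reaction-diffusion system $\cdot$ Front solution $\cdot$ Essential spectrum $\cdot$ Canards $\cdot$ Symbolic dynamics $\cdot$ Topological entropy

\section{Introduction}

Fronts are the simplest localized structures in reaction-diffusion systems. In a scalar bistable equation on the line, a front-like solution settles down to a uniformly traveling wave \cite{FM77}. If the interface is coupled to slowly relaxing fields, it interacts with the trace that it has left in them. It is then a basic question how complicated the motion of one interface in a homogeneous medium can be.

A standard model for this question is
\begin{equation}\label{e:pde}
\left\{
\begin{aligned}
\eps^2\partial_sU&=\eps^2\partial_x^2U+U-U^3-\eps(\alpha V+\beta W+\gamma),\\
\tau\,\partial_sV&=\partial_x^2V+U-V,\\
\theta\,\partial_sW&=D^2\partial_x^2W+U-W,
\end{aligned}\right.
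\end{equation}
where $x\in\R$, $0<\eps\ll1$, and the parameters $\alpha,\beta,\gamma\in\R$, $\tau,\theta>0$, $D>1$ do not depend on $\eps$. It originates in the modeling of gas discharges \cite{SOBP97,DHK09}. This is the system of \cite{CDHR15,CHIR19}, written in their slow time; our $\tau,\theta$ are called $\hat\tau,\hat\theta$ there. It has constant states $u_\pm(1,1,1)$ with $u_\pm=\pm1+O(\eps)$.

Let $\phi(\xi)=\tanh(\xi/\sqrt2)$. By a \emph{front} we mean a bounded classical solution $Z=(U,V,W)$, defined for all $s\in\R$, with a $C^1$ \emph{position} $a(s)$ such that
\begin{equation}\label{e:front}
U(a(s)+\eps\xi,s)=\phi(\xi)+O(\eps),\qquad \int_\R U(a(s)+\eps\xi,s)\,\phi'(\xi)\,d\xi=0,
\end{equation}
and $Z(a(s)+x,s)\to u_\pm(1,1,1)$ as $x\to\pm\infty$. The estimate and the limits are required to be uniform. The \emph{speed} is $c=a'$. A \emph{traveling breather} is a front that is periodic in time up to a spatial translation.

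Chirilus-Bruckner, Doelman, van Heijster and Rademacher \cite{CDHR15} showed that a stationary front of \eqref{e:pde} has at most three critical eigenvalues, one of them due to translations. Chirilus-Bruckner, van Heijster, Ikeda and Rademacher \cite{CHIR19} unfolded the triple zero eigenvalue. They obtained a planar ODE for the speed with a symmetric Bogdanov-Takens point, and hence periodic front motion. Their motivating problem was the effect of essential spectrum near the imaginary axis, and they proposed to reach chaos by adding a fourth component. That proposal was carried out in \cite{CHR24}, where Shil'nikov homoclinic orbits are found for three slow components and a coupling with quadratic terms. Both changes to the model are used there: the extra component provides the third dimension, and the quadratic terms break a symmetry that excludes the required normal form. Other analytic proofs of chaos for localized structures rely on forcing or on the interaction of several pulses \cite{MZ09,TZ10}.

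Here we show that the model does not have to be changed. For every value of $\gamma$, including the symmetric case $\gamma=0$, and every $m\ge2$, Theorem~\ref{t:main} provides an open set of parameters on which \eqref{e:pde} has the following properties for all small $\eps$.
\begin{itemize}
\item For each sequence $(N_k)\in\{0,\dots,m-1\}^\Z$ there is a front whose speed makes exactly $N_k$ small oscillations between its $k$-th and $(k+1)$-st large oscillation.
\item Each periodic sequence is realized by a traveling breather.
\item The dynamics of single fronts has positive topological entropy.
\item There are fronts for which $a(s)/s$ has no limit as $s\to\infty$.
\end{itemize}
Such parameters occur arbitrarily close to the set of Bogdanov-Takens points of \cite{CHIR19}, in the direction in which the spectral gap closes; see Remark~\ref{r:BT}. The proof has two parts.

First, we replace the center manifold reduction by an exact scalar equation with memory for the speed. We then let the speed oscillate with a frequency of order $\delta\ll1$, while the spectral gap $1/\theta$ is of order $\delta^2$. For explicit parameter values, the rescaled speed $X$ obeys, up to an arbitrarily small error,
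\begin{equation}\label{e:intro}
X'=X^2-Y,\qquad Y'=X-\sigma\Big(p+\big(\sigma+\sqrt{\sigma^2+\partial_t}\,\big)Y\Big).
\end{equation}
The constants $\sigma\in(0,1)$ and $p>0$ are at our disposal. The square root comes from the continuous spectrum of the $W$-equation.

Second, we construct symbolic dynamics for \eqref{e:intro} with $\sigma$ small. At $\sigma=0$ this is the integrable system that describes a canard point \cite{BCDD81,KS01}. Its closed orbits accumulate on a parabola. For $\sigma>0$, let $h_n>0$ measure the distance of the $n$-th oscillation from that parabola, so that $h_n\approx0$ for a large oscillation. We find
\begin{equation}\label{e:sep}
h_{n+1}-h_n\approx M_n-\rho,
\end{equation}
where $\rho$ is a constant and $M_n$ is the memory of all earlier oscillations. A large oscillation raises $M_n$, and $M_n$ fades during the small ones that follow. Thus $h_n$ rises and then falls, and the size of the large oscillation can be adjusted so that $h_n$ returns to zero after a prescribed number of steps.

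Canards are a known source of mixed-mode oscillations and chaos in ODEs with two slow variables \cite{G08,DGKKOW12}; see \cite{H09,PZ08} for rigorous constructions, the latter by topological degree. Complex oscillations near canards have also been found in delayed and fractional FitzHugh-Nagumo equations \cite{KT16,ALC19}. We take the first integral and the Melnikov integral from canard theory \cite{KS01}. The idea of solving on separate pieces and then closing the jumps is that of Lin's method \cite{L90}. Our argument uses only continuity and smallness of the error terms, and it is not computer assisted.

We derive \eqref{e:intro} in \S\ref{s:red}. In \S\ref{s:chaos} we state and prove the main theorem, and \S\ref{s:end} discusses what remains open. The estimates for a single oscillation are in Appendix~\ref{a:loop}.

\section{Reduction to a memory equation for the front speed}\label{s:red}

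Fix a reference speed $c_0>0$. We write $\|\cdot\|$ for the supremum norm and $(k*f)(s)=\int_0^\infty k(r)f(s-r)\,dr$. \emph{Balls in $L^\infty$ always carry the weak$^*$ topology}, in which they are compact and metrizable. Let $\calC=\{c\in L^\infty(\R):\|c\|\le2c_0\}$, and define
\[
\calV_{\theta,D}[c](s)=\int_0^\infty\frac{e^{-r/\theta}}{\theta}\,\erf\left(\frac{I_rc(s)}{2D\sqrt{r/\theta}}\right)dr,\qquad I_rc(s)=\int_{s-r}^sc(s')\,ds' .
\]
This is the value at $x=a(s)$ of the bounded solution of the $W$-equation when $U$ is replaced by $\operatorname{sign}(x-a(s))$ and $a'=c$. By dominated convergence, $\calV_{\theta,D}$ is continuous on $\calC$.

\begin{proposition}[Exact equation for the speed]\label{p:speed}
For every compact set of parameters there are $C,\eps_0>0$ with the following property. For these parameters and $0<\eps<\eps_0$ there is a continuous map $E_\eps$ from $\calC$ to the ball of radius $C\eps$ in $L^\infty(\R)$, commuting with time shifts, such that:
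\begin{enumerate}
\item[(a)] Each solution $c\in\calC$ of
\begin{equation}\label{e:speed}
c=\frac3{\sqrt2}\Big(\alpha\calV_{\tau,1}[c]+\beta\calV_{\theta,D}[c]+\gamma\Big)+E_\eps[c]
\end{equation}
is the speed of a front $Z_c$ with $a(0)=0$. If $c$ is periodic, $Z_c$ is a traveling breather.
\item[(b)] The set $\calA$ of the profiles $Z_c(\cdot,0)$ of these fronts is compact in $C^0_{\rm unif}(\R)^3$. In the frame moving with the front, \eqref{e:pde} induces a continuous semiflow on $\calA$. The speed $c(0)$ is a continuous function on $\calA$.
\end{enumerate}
\end{proposition}

Without $E_\eps$, equation \eqref{e:speed} is the familiar sharp interface limit, cf.\ \cite{AHM08}. We need the exact version because our solutions are unstable and have to be controlled for all time.

We now select the parameters. Let $\gamma\ge0$, $\sigma\in(0,1)$ and $p>0$. Put $b=1+c_0^2/4$ and $\omega=3/(4b)$, and for small $\delta>0$ set
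\begin{equation}\label{e:par}
\begin{gathered}
\tau=1,\qquad\alpha=\frac{2\sqrt2}3\,b^{3/2},\qquad
\theta=\frac{c_0^3/2+3\sqrt2\,\gamma}{\omega c_0\delta^2}+\frac{2p}{\sigma c_0^2},\\
D=\frac{c_0\theta}{2\sqrt{\sigma^2\delta\theta-1}},\qquad
\beta=-\frac{\sqrt2}3\,\omega\delta^2D\sqrt{\sigma^2\delta\theta}.
\end{gathered}
\end{equation}
As $\delta\to0$, we have $\theta,D\to\infty$, $D^2/\theta^2=O(\delta)$ and $\beta\to-\gamma-\sqrt2c_0^3/12$. For bounded Lipschitz functions $Y$ define
\[
\calD_\sigma Y(t)=2\sigma Y(t)+\int_0^\infty\big(Y(t)-Y(t-r)\big)e^{-\sigma^2r}\nu(r)\,dr,\qquad\nu(r)=\frac{r^{-3/2}}{2\sqrt\pi}.
\]
This operator has the Laplace symbol $\sigma+\sqrt{\sigma^2+\lambda}$. Given $B>0$, let $\calB$ be the set of Lipschitz functions $X:\R\to\R$ with $\|X\|,\|X'\|\le B$, with the topology of locally uniform convergence. We call $\calE:\calB\to L^\infty(\R)$ an \emph{admissible error} if $\|\calE[X]\|\le\sigma$ on $\calB$ and $\calE$ is continuous and commutes with time shifts.

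\begin{proposition}[Reduced system]\label{p:red}
Fix $c_0,\gamma,\sigma,p,B$. For each sufficiently small $\delta$ there are a neighborhood $\calP\subset\R^6$ of the point \eqref{e:par} and $\eps_0>0$ such that, for parameters in $\calP$ and $0<\eps<\eps_0$, there is an admissible error $\calE$ with the following property. If $X\in\calB$ and a bounded Lipschitz function $Y$ satisfy
\begin{equation}\label{e:red}
X'=X^2-Y+\calE[X],\qquad Y'=X-\sigma(p+\calD_\sigma Y)
\end{equation}
almost everywhere on $\R$, then \eqref{e:speed} has the solution
\begin{equation}\label{e:cX}
c=c_0+\psi+\mu*\psi'\in\calC,\qquad\psi(s)=-\frac{2\delta}{c_0}X(\delta s).
\end{equation}
Here $\mu$ is a finite measure on $[0,\infty)$ that depends only on $c_0$.
\end{proposition}

\subsection{Fronts with a prescribed path (Proof of Proposition~\ref{p:speed})}

We use the orthogonal decomposition that is customary for Allen-Cahn layers \cite{CP89}. Given $c\in\calC$, let $a(s)=\int_0^sc$ and
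\[
U(x,s)=\phi(\xi)+\eps R(\xi,s),\qquad\xi=\frac{x-a(s)}\eps .
\]
Let $V,W$ be the unique solutions of their equations that are bounded on $\R^2$. Thus
\begin{equation}\label{e:W}
W(\cdot,s)=\int_0^\infty\frac{e^{-r/\theta}}\theta\,e^{(r/\theta)D^2\partial_x^2}\,U(\cdot,s-r)\,dr,
\end{equation}
and similarly for $V$. With $\calL=\partial_\xi^2+1-3\phi^2$, the $U$-equation becomes
\[
\eps^2\partial_sR=\calL R+\calN,\qquad
\calN=c\phi'-(\alpha V+\beta W+\gamma)+\eps c\,\partial_\xi R-3\eps\phi R^2-\eps^2R^3 .
\]
The operator $\calL$ is sectorial on $C^0_{\rm unif}(\R)$ with spectrum $\{0,-\frac32\}\cup(-\infty,-2]$, and zero is a simple eigenvalue with eigenfunction $\phi'$. Let $\langle\cdot,\cdot\rangle$ be the $L^2$ pairing and $Qf=f-\phi'\langle f,\phi'\rangle/\langle\phi',\phi'\rangle$. Then $e^{r\calL}Q:C^0_{\rm unif}\to C^1_{\rm unif}$ has norm at most $Cr^{-1/2}e^{-r}$; see \cite{Lu95} for this and for the parabolic estimates used below. Consider
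\begin{equation}\label{e:R}
R(\cdot,s)=\int_0^\infty e^{r\calL}Q\,\calN(\cdot,s-\eps^2r)\,dr
\end{equation}
in the space of bounded continuous functions from $\R$ to $C^1_{\rm unif}$. At $R=0$, the function $\calN$ is bounded independently of $\eps$ and $c$. The maps $U\mapsto V,W$ have norm one, so on bounded sets $R\mapsto\calN$ has Lipschitz constant $O(\eps)$. Hence \eqref{e:R} has a unique solution $R_c$ in a ball whose radius is independent of $\eps$ and $c$. It satisfies $\langle R_c,\phi'\rangle=0$, which gives \eqref{e:front}. By uniqueness, $c\mapsto R_c$ commutes with time shifts.

\emph{The remaining equation.} We obtain a bounded weak solution of \eqref{e:pde}, and hence a classical one, if $\langle\calN,\phi'\rangle=0$ for almost all $s$. The function $U-\operatorname{sign}(x-a)$ is the sum of a term of size $O(\eps)$ in $L^1(dx)$ and a term of size $O(\eps)$ in $L^\infty$. The heat semigroup has norm $O(r^{-1/2})$ from $L^1$ to $L^\infty$, and so has its gradient on $L^\infty$. Therefore \eqref{e:W} gives
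\[
W(a(s)+\eps\xi,s)=\calV_{\theta,D}[c](s)+O\big(\eps(1+|\xi|)\big),
\]
and likewise for $V$. Since $\langle1,\phi'\rangle/\langle\phi',\phi'\rangle=3/\sqrt2$, the identity
\[
\frac{\langle\calN,\phi'\rangle}{\langle\phi',\phi'\rangle}=c-\frac3{\sqrt2}\Big(\alpha\calV_{\tau,1}[c]+\beta\calV_{\theta,D}[c]+\gamma\Big)-E_\eps[c]
\]
defines $E_\eps[c]=O(\eps)$. The remaining equation is then \eqref{e:speed}. It can also be written as
\[
c\,\big(\langle\phi',\phi'\rangle-\eps\langle R,\phi''\rangle\big)=\langle\alpha V+\beta W+\gamma+3\eps\phi R^2+\eps^2R^3,\phi'\rangle .
\]
So a solution $c$ is continuous in $s$, and $c(0)$ depends continuously on the profile.

\emph{Continuity.} Fix $\eps$ and let $c_j\to c$ in $\calC$. The positions converge locally uniformly. By parabolic smoothing, $R_{c_j}$ and $\partial_\xi R_{c_j}$ are uniformly H\"older continuous in $(\xi,s)$, so along a subsequence they converge locally uniformly. The corresponding functions $\calN$ then converge weak$^*$ in $L^\infty(\R^2)$. The operator in \eqref{e:R} has an integrable kernel, so the limit of $R_{c_j}$ solves \eqref{e:R} and equals $R_c$. It follows that $E_\eps[c_j]\to E_\eps[c]$ weak$^*$ and that $(U,V,W)$ converges locally uniformly.

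\emph{Limits at infinity.} Let $c_j$ solve \eqref{e:speed} and let $x_j\to\pm\infty$. A subsequence of $Z_{c_j}(x_j+\cdot,\cdot)$ converges locally uniformly to a bounded solution of \eqref{e:pde} on $\R^2$ for which $z=U-u_\pm$ is $O(\eps)$. For this solution $\|V-u_\pm\|,\|W-u_\pm\|\le\|z\|$, so
\[
\eps^2\partial_sz-\eps^2\partial_x^2z+2z=O(\eps\|z\|).
\]
The maximum principle gives $z=0$. Hence $Z_c(x,0)\to u_\pm(1,1,1)$ uniformly over all solutions $c$, and in particular over the time shifts of one solution. This proves (a); the statement on periodic $c$ follows because $c\mapsto R_c$ commutes with shifts.

The solutions of \eqref{e:speed} form a compact subset of $\calC$. By the last two steps, $c\mapsto Z_c(\cdot,0)$ is continuous on this subset in the supremum norm, so $\calA$ is compact. Two fronts with the same profile at $s=0$ agree for $s\ge0$. So do their positions: these differ by $O(\eps^2)$, and the integral in \eqref{e:front} is strictly increasing in $a$ on that scale. The time shift of $c$ therefore descends to a continuous semiflow on $\calA$. \qed

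\subsection{Scaling near a canard point (Proof of Proposition~\ref{p:red})}

In this proof constants may depend on $c_0,\gamma,\sigma,p,B$, but not on $\delta$ or $\eps$. For $\eta>0$ let $k_\eta(r)=\erfc\sqrt{\eta r}$. Its Laplace transform is
\begin{equation}\label{e:khat}
\hat k_\eta(\lambda)=\frac1{\eta\,q(q+1)},\qquad q=\sqrt{1+\lambda/\eta}.
\end{equation}
Write $c=c_0+\chi$. Expanding the error function about $z_0=c_0\sqrt{r\theta}/(2D)$ gives
\begin{equation}\label{e:taylor}
\calV_{\theta,D}[c_0+\chi]=\frac{c_0\theta/2+k_\eta*\chi}{D\sqrt{\theta\eta}}+\mathcal R_{\theta,D}[\chi],\qquad\eta=\frac1\theta+\frac{c_0^2\theta}{4D^2},
\end{equation}
where $\mathcal R_{\theta,D}$ collects the terms of order two and higher. If $\|\chi\|\le c_0/2$, the argument of $\erf$ differs from $z_0$ by at most $z_0\|\chi\|/c_0\le z_0/2$. Since $|\erf''(z)|\le Ce^{-z^2/2}$, we get
\begin{equation}\label{e:RW}
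\|\mathcal R_{\theta,D}[\chi]\|\le\frac{C\|\chi\|^2}\theta\int_0^\infty z_0^2e^{-z_0^2/8}\,dr\le C\frac{D^2}{\theta^2}\|\chi\|^2 .
\end{equation}
For the $V$-component $\eta=b$, and we keep the quadratic term:
\begin{equation}\label{e:RV}
\mathcal R_{1,1}[\chi]=-\frac{c_0}4\int_0^\infty\frac{e^{-br}}{\sqrt{\pi r}}(I_r\chi)^2\,dr+O(\|\chi\|^3).
\end{equation}
For the $W$-component, \eqref{e:par} gives $\eta=\sigma^2\delta$. At the point \eqref{e:par}, equation \eqref{e:speed} therefore reads
\begin{equation}\label{e:chi}
\chi-2b\,k_b*\chi=-\frac{\omega\delta^2p}{\sigma c_0}-\omega\delta^2k_{\sigma^2\delta}*\chi+2b^{3/2}\mathcal R_{1,1}[\chi]+\frac{3\beta}{\sqrt2}\mathcal R_{\theta,D}[\chi]+E_\eps[c].
\end{equation}

We choose $\mu$ so that the left side becomes a derivative. With $q=\sqrt{1+\lambda/b}$, the function
\[
\hat\mu(\lambda)=\omega+\frac1{2b(q+1)(q+2)}
\]
is completely monotone and finite at zero. By Bernstein's theorem it is the Laplace transform of a finite measure $\mu$. From \eqref{e:khat} one checks that
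\[
(1-2b\hat k_b)(1+\lambda\hat\mu)=\tfrac34(q^2-1)=\omega\lambda .
\]
The function $(1-2b\hat k_b)/\lambda$ is the transform of the integrable function $r\mapsto2b\int_r^\infty k_b$. After division by $\lambda$ we thus have an identity between finite measures, which we may apply to a bounded function $\psi'$. For $\chi=\psi+\mu*\psi'$ it gives $\chi-2b\,k_b*\chi=\omega\psi'$.

Now take $X\in\calB$ and $\psi$ from \eqref{e:cX}, so that $\psi=O(\delta)$ and $\psi'=O(\delta^2)$. Then $I_r\chi=r\psi+O((r+r^2)\delta^2)$, and \eqref{e:RV} and \eqref{e:RW} yield
\[
2b^{3/2}\mathcal R_{1,1}[\chi]=-\frac{\omega c_0}2\psi^2+O(\delta^3),\qquad\beta\,\mathcal R_{\theta,D}[\chi]=O(\delta^3).
\]
Integration by parts gives $\|k_\eta*\psi'\|\le2\|\psi\|$ for all $\eta$. Hence
\[
(k_{\sigma^2\delta}*\chi)(s)=-\frac2{c_0}(k_{\sigma^2}*X)(\delta s)+O(\delta).
\]
Divide \eqref{e:chi} by $-2\omega\delta^2/c_0$, put $t=\delta s$, and use $\int_0^\infty k_{\sigma^2}=1/(2\sigma^2)$. We find that the function $c$ in \eqref{e:cX} solves \eqref{e:speed} if and only if
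\begin{equation}\label{e:X}
X'=X^2-k_{\sigma^2}*(X-\sigma p)+\calE[X],\qquad\|\calE[X]\|\le C\delta+C\delta^{-2}\|E_\eps[c]\|,
\end{equation}
where $\calE$ is defined as the exact remainder. The map $X\mapsto c$ is continuous from $\calB$ to $\calC$. So $\calE$ is continuous, and it commutes with shifts.

Fix $\delta$ with $C\delta\le\sigma/3$. The expression $\alpha\calV_{\tau,1}[c]+\beta\calV_{\theta,D}[c]+\gamma$ is norm continuous in the parameters, uniformly in $c\in\calC$; to see this, substitute $r=\theta r'$ in the definition of $\calV_{\theta,D}$. If we keep \eqref{e:cX} and move the parameters in a small neighborhood $\calP$ of \eqref{e:par}, this adds at most $\sigma/3$ to $\calE$. For small $\eps$, the term with $E_\eps$ is also at most $\sigma/3$. Thus $\calE$ is admissible.

It remains to see that \eqref{e:red} implies \eqref{e:X}. We have $\calD_\sigma Y=2\sigma Y+\bar\nu*Y'$ with the integrable kernel $\bar\nu(r)=\int_r^\infty e^{-\sigma^2r'}\nu(r')\,dr'$, and $k_{\sigma^2}*Y'=Y+k_{\sigma^2}'*Y$. So $Y\mapsto k_{\sigma^2}*(Y'+\sigma\calD_\sigma Y)$ is convolution with a finite measure. By \eqref{e:khat}, its transform is
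\[
\hat k_{\sigma^2}(\lambda)\big(\lambda+\sigma^2+\sigma\sqrt{\sigma^2+\lambda}\big)=1 .
\]
The second equation in \eqref{e:red} therefore gives $Y=k_{\sigma^2}*(X-\sigma p)$. \qed

\section{Chaotic front motion with a canard as organizing center}\label{s:chaos}

We first say how a symbol sequence is read from the speed.

\begin{definition}\label{d:it}
A \emph{peak} of a continuous function $y:\R\to\R$ is a connected component of $\{y>\frac14\}$ on which $y$ somewhere exceeds $\frac12$. It is \emph{small} if the supremum of $y$ on it is below $\frac54$, and \emph{large} if this supremum is above $\frac74$. We say that $y$ has \emph{itinerary} $(N_k)_{k\in\Z}$ if every peak is small or large, the large peaks can be numbered in order by $k\in\Z$, and exactly $N_k$ small peaks lie between the large peaks $k$ and $k+1$.
\end{definition}

\begin{theorem}\label{t:main}
Let $\gamma_0\ge0$, $c_0>0$ and an integer $m\ge2$ be given. There are numbers $A,\eps_0>0$ and an open set $\calP$ of parameters $(\alpha,\beta,\gamma,\tau,\theta,D)$, containing a point of the form \eqref{e:par} with $\gamma=\gamma_0$, such that the following holds for \eqref{e:pde} with parameters in $\calP$ and $0<\eps<\eps_0$.
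\begin{enumerate}
\item[(i)] For every $(N_k)\in\{0,\dots,m-1\}^\Z$ there is a front for which $(a'-c_0)/A$ has itinerary $(N_k)$.
\item[(ii)] If $(N_k)$ is periodic, this front can be chosen to be a traveling breather. In particular, there are infinitely many traveling breathers that are not related by shifts in space and time.
\item[(iii)] The semiflow on the compact set $\calA$ of front profiles has positive topological entropy.
\item[(iv)] There are fronts with $\displaystyle\liminf_{s\to\infty}a(s)/s<\limsup_{s\to\infty}a(s)/s$.
\end{enumerate}
\end{theorem}

Negative $\gamma_0$ is covered by the symmetry $(x,Z,\gamma)\mapsto-(x,Z,\gamma)$, which reverses the speed.

\begin{remark}\label{r:BT}
To leading order in $\eps$, the triple zero eigenvalue unfolded in \cite{CHIR19} occurs at
\[
\gamma=0,\qquad\alpha=\frac{2\sqrt2\,\theta}{3\tau(\theta-\tau)},\qquad\beta=\frac{2\sqrt2\,D\tau}{3\theta(\tau-\theta)} .
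\]
For $\tau,\theta,D$ from \eqref{e:par}, this pair $(\alpha,\beta)$ tends to $(2\sqrt2/3,0)$ as $\delta\to0$. The pair in \eqref{e:par} tends to $(2\sqrt2/3,0)+O(c_0^2)$. In the proof below, $c_0$ and then $\delta$ can be taken arbitrarily small. Hence the chaotic parameters have distance zero from the set of these points. This is consistent with \cite{CHIR19}, where the planar reduction holds in a neighborhood that depends on $\theta$ and $D$.
\end{remark}

It suffices to prove the theorem for large $m$. The constants are chosen in the following order: a large absolute constant $K$; then a large $m$; then a small $\sigma$; then $\delta$, $\calP$ and $\eps_0$ from Proposition~\ref{p:red}. We set
\begin{equation}\label{e:const}
L=\sqrt{2\log(1/\sigma)},\qquad\rho=(m/K)^{3/2},\qquad p=\rho L^{3/2},\qquad B=L^3 .
\end{equation}
Unless stated otherwise, $O(\cdot)$ and $o(\cdot)$ now refer to $\sigma\to0$ with $K,m$ fixed, and are uniform in all other data.

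\subsection{Loops and their memory}

Let $\ell\in[\frac12,m]$, and let $f,z\in L^\infty(-2mL,2mL)$ satisfy $\|f\|\le\sigma$ and $\|z\|\le L^2$. Consider
\begin{equation}\label{e:loop}
X'=X^2-Y+f,\qquad Y'=X-\sigma z,\qquad X(0)=0,\quad Y(0)=\ell^2L^2/4 .
\end{equation}
With $\Delta=Y-X^2+\frac12$ and $H=\Delta e^{-2Y}$, direct differentiation gives
\begin{equation}\label{e:H}
H'=-e^{-2Y}\big(\sigma z(1-2\Delta)+2Xf\big).
\end{equation}
For $f=z=0$ the solution $(X_0,Y_0)$ is periodic, and we denote its period by $2T$.

\begin{lemma}[Leading order form of a loop]\label{l:loop}
For small $\sigma$ we have $T=\ell L+O(1)$. The solution of \eqref{e:loop} equals $(X_0,Y_0)+O(\sigma L^3)$ on $[-T-1,T+1]$. In each of the intervals $[\pm T-1,\pm T+1]$ the function $X$ has exactly one zero, which is $\pm T+o(1)$. The solution between these zeros, and the zeros themselves, depend continuously on $(\ell,f,z)$. If $r$ is the time to the nearer zero, then between the zeros:
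\begin{enumerate}
\item[(a)] $|X|+|Y'|=O(L)$, $|X'|=O(L^2)$ and $Y=r^2/4+O(L)$. At both zeros $Y=-\frac12+o(1)$.
\item[(b)] $e^{-2Y}(|X|+|1-2\Delta|)=O(e^{-r^2/4})$, and $e^{-2Y}(1-2\Delta)=e^{1-r^2/2}+o(1)$ for bounded $r$.
\end{enumerate}
Moreover, $X_0$ is odd, and on $[0,T]$ the function $-X_0$ is nonnegative and concave with maximum $\ell L/2+O(1)$.
\end{lemma}

\begin{proof}
See Appendix~\ref{a:loop}.
\end{proof}

We call this piece of solution a \emph{loop of size $\ell$}, and the point $t=0$ its \emph{top}. Let $\kappa=\int_\R e^{1-r^2/2}dr$. At the top, $H=\kappa\sigma L^{3/2}h(\ell)$, where
\[
h(\ell)=\frac{\ell^2L^2/4+1/2}{\kappa L^{3/2}}\;\sigma^{\ell^2-1}.
\]
The function $h$ is strictly decreasing. A loop is \emph{large} if $\ell\in[2,m]$; then $h=o(1)$. It is \emph{small} if $h\in[1,m^3]$; each such $h$ corresponds to exactly one size $\ell=1+o(1)$.

A \emph{chain} is a sequence of small or large loops, indexed by $n\in\Z$ and placed end to end in time. Loop $n$ has size $\ell_n$ and occupies $[t_{n-1},t_n]$, with $t_{-1}=0$. Define
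\[
\tilde t_n=\frac{t_n}L,\qquad d_n=\tilde t_n-\tilde t_{n-1},\qquad\calY(t)=\frac14\dist\big(t,\{\tilde t_n:n\in\Z\}\big)^2 .
\]
By Lemma~\ref{l:loop}, $d_n=2\ell_n+O(1/L)\in[1,3m]$ and
\begin{equation}\label{e:Y}
L^{-2}Y(Lt)=\calY(t)+O(1/L).
\end{equation}
The memory at the end of loop $n$, and its excess over $\rho$, are
\[
M_n=\int_0^\infty\calY(\tilde t_n-r)\,\nu(r)\,dr,\qquad G_n=M_n-\rho .
\]

\begin{lemma}[Growth and decay of the memory]\label{l:mem}
If $K$ is large and $m$ is large depending on $K$, then $\rho\ge4$ and every chain has the following properties.
\begin{enumerate}
\item[(a)] $d_n^{3/2}/(96\sqrt\pi)\le M_n\le m^{3/2}$. The loops with $d_i\le5$ together contribute at most $1$ to $M_n$.
\item[(b)] If $d_{n+1}\le5$, then $G_{n+1}\le\max(G_n,0)-4$.
\item[(c)] If $d_n\ge m$, $0\le j<m$ and $d_{n+1},\dots,d_{n+j}\le3$, then $G_{n+j}\ge\rho$.
\end{enumerate}
\end{lemma}

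\begin{proof}
We have $\calY(\tilde t_n-r)\le r^2/4$. On loop $i$ we have $\calY\le d_i^2/16$ and $\int\calY=d_i^3/48$. So $M_n\ge\nu(d_n)d_n^3/48$, which is the lower bound in (a). The two upper bounds follow from
\[
\int_0^\infty\min(r^2/4,y^2)\,\nu(r)\,dr=\frac{2\sqrt2}{3\sqrt\pi}\,y^{3/2}
\]
with $y=m$ and $y=5/4$. In case (c), $M_{n+j}\ge\nu(6m)\,m^3/48$. This is an absolute constant times $K^{3/2}\rho$, and hence at least $2\rho$ for large $K$.

For (b), put $r_*=16K^3m$. The range $r>r_*$ contributes at most $m^2/\sqrt{\pi r_*}\le\rho/4$ to $M_n$. For $r\le r_*$ we have $\nu(r+d_{n+1})\le\nu(r)\,r_*/(r_*+1)$. Together with (a), this gives
\[
M_{n+1}\le1+M_n-\frac{M_n-\rho/4}{r_*+1}.
\]
The right side increases with $M_n$, so we may replace $M_n$ by $\rho+\max(G_n,0)$. Then
\[
G_{n+1}\le\max(G_n,0)+1-\frac{3\rho}{4(r_*+1)} .
\]
The claim follows because $\rho/r_*=m^{1/2}/(16K^{9/2})\to\infty$ as $m\to\infty$.
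\end{proof}

Given $(N_k)\in\{0,\dots,m-1\}^\Z$, define $n_0=0$ and $n_{k+1}=n_k+N_k+1$. The indices $n_k\le n<n_{k+1}$ form the $k$-th \emph{block}.

\begin{proposition}[Symbolic dynamics for the reduced system]\label{p:glue}
Let $K,m$ be as in Lemma~\ref{l:mem}, and let $\sigma$ be sufficiently small. For every admissible error $\calE$ and every $(N_k)\in\{0,\dots,m-1\}^\Z$, system \eqref{e:red} has a solution with $X\in\calB$ and $Y$ bounded and Lipschitz. It is a chain in which the loops $n_k$ are large and all others are small, and
\begin{equation}\label{e:balance}
\sum_{n=n_k}^{n_{k+1}-1}G_n=o(1)\qquad\text{for all }k .
\end{equation}
If $(N_k)$ is periodic, the solution can be chosen periodic.
\end{proposition}

\subsection{Gluing the loops (Proof of Proposition~\ref{p:glue})}

\underline{Step 1: the unknowns.} For each $n\in\Z$ we take as unknowns the forcing terms $f_n,z_n$ in \eqref{e:loop}, with $\|f_n\|\le\sigma$ and $\|z_n\|\le L^2$, and one real number. This number is $\ell_n\in[2,m]$ if $n$ is one of the $n_k$, and $h_n\in[1,m^3]$ otherwise. In both cases $h_n=h(\ell_n)$. With the product topology, the set $\calK$ of all such sequences is a compact, convex, metrizable subset of a locally convex space.

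An element of $\calK$ defines a chain. Let $t_n^*$ be the time of the top of loop $n$. The function $X$ vanishes at the junctions $t_n$, so it is continuous, and $X\in\calB$ by Lemma~\ref{l:loop}(a). The function $Y$ may have jumps of size $o(1)$. On each loop we add to $Y$ the affine function that vanishes at $t_{n-1}$ and equals $Y(t_n+)-Y(t_n-)$ at $t_n$. The result $\bar Y$ is continuous, satisfies \eqref{e:Y}, and has $\|\bar Y\|=O(L^2)$ and $\|\bar Y'\|=O(L)$.

Let $\kappa\sigma L^{3/2}F_n$ be the integral of the right side of \eqref{e:H} over $[t_n^*,t_{n+1}^*]$. Then
\[
H(t_n-)-H(t_n+)=\kappa\sigma L^{3/2}(h_n+F_n-h_{n+1}).
\]
On both sides of a junction, $X=0$ and $Y<0$. There $H=(Y+\frac12)e^{-2Y}$ is strictly increasing in $Y$. So $Y$ is continuous if and only if
\begin{equation}\label{e:match}
h_{n+1}=h_n+F_n\qquad\text{for all }n .
\end{equation}

\underline{Step 2: a fixed point.} Let $\Pi_J$ be the nearest point projection onto an interval $J$, and put
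\[
S_k=h_{n_k}+\sum_{i=n_k}^{n_{k+1}-1}F_i-h_{n_{k+1}} .
\]
Define a map on $\calK$ by
\begin{align*}
f_n^{\rm new}&=\calE[X](t_n^*+\cdot),&
\ell_{n_k}^{\rm new}&=\Pi_{[2,m]}(\ell_{n_k}-S_k),\\
z_n^{\rm new}&=p+\calD_\sigma\bar Y(t_n^*+\cdot),&
h_n^{\rm new}&=\Pi_{[1,m^3]}\Big(h_{n_k}+\sum_{i=n_k}^{n-1}F_i\Big)\quad(n_k<n<n_{k+1}).
\end{align*}
Every bounded Lipschitz function $g$ satisfies
\begin{equation}\label{e:half}
\|\calD_0g\|\le C\big(\|g\|\,\|g'\|\big)^{1/2},\qquad\|\calD_\sigma g-\calD_0g\|\le4\sigma\|g\| .
\end{equation}
The first bound follows from $|g(t)-g(t-r)|\le\min(2\|g\|,r\|g'\|)$, and the second from $\int_0^\infty(1-e^{-\sigma^2r})\nu(r)\,dr=\sigma$. Thus $z_n^{\rm new}=O(L^{3/2})$, and $\calK$ is mapped into itself.

The map is continuous. Indeed, by Lemma~\ref{l:loop}, convergence in $\calK$ implies convergence of each $t_n$, $t_n^*$ and $F_n$, and locally uniform convergence of $X$ and $\bar Y$. Then $\calE[X]$ converges weak$^*$, and so does $\calD_\sigma\bar Y$ by dominated convergence. The Schauder-Tychonoff theorem gives a fixed point. If $(N_k)$ is periodic, we apply it to the closed convex subset of sequences with the corresponding period in $n$. This subset is invariant because $\calE$ and $\calD_\sigma$ commute with shifts.

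It remains to prove \eqref{e:match} and \eqref{e:balance} at a fixed point. Then $\bar Y=Y$, and \eqref{e:red} holds.

\underline{Step 3: the Melnikov integral.} For $r\in\R$, the function $g(t)=L^{-2}\bar Y(Lt+r)-\calY(t)$ satisfies $\|g\|=O((1+|r|)/L)$ and $\|g'\|=O(1)$. Since $\calY(\tilde t_n)=0$, we have $\calD_0\calY(\tilde t_n)=-M_n$. By \eqref{e:half} and the homogeneity of $\nu$,
\[
L^{-3/2}\big(p+\calD_\sigma\bar Y(t_n+r)\big)=\rho-M_n+O\Big(\sqrt{(1+|r|)/L}\Big).
\]
At a fixed point, the left side is $L^{-3/2}$ times the forcing $z$ at time $t_n+r$. Insert this in \eqref{e:H} and use Lemma~\ref{l:loop}(b). The term with $f$ contributes $O(\sigma)$ to the integral, and we obtain
\begin{equation}\label{e:FG}
F_n=G_n+o(1),\qquad S_k=\sum_{i=n_k}^{n_{k+1}-1}G_i+o(1).
\end{equation}
Together with \eqref{e:match}, this is the precise form of \eqref{e:sep}.

\underline{Step 4: all $S_k$ vanish.} The equation for $\ell_{n_k}$ says that $S_k=0$ if $2<\ell_{n_k}<m$, that $S_k\le0$ if $\ell_{n_k}=m$, and that $S_k\ge0$ if $\ell_{n_k}=2$. If $\ell_{n_k}=m$, then Lemma~\ref{l:mem}(c) gives $G_i\ge\rho$ throughout the block. So $S_k>0$, and this case cannot occur.

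Suppose that $\ell_{n_k}=2$. Small loops and loops of size $2$ have $d_i\le5$, and Lemma~\ref{l:mem}(b) implies
\begin{equation}\label{e:down}
G_i<2\ \text{ and }\ d_{i+1}\le5\quad\Longrightarrow\quad G_{i+1}<-2 .
\end{equation}
Assume first that some earlier block has $\ell_{n_j}>2$, and take the last one. Then $S_j=0$, so $G_i<2$ for some $i$ in block $j$. All later loops up to the end of block $k$ have length $d\le5$. By \eqref{e:down}, $G_i<-2$ throughout block $k$. If there is no such earlier block, then $d_i\le5$ for all $i<n_{k+1}$. Since the $G_i$ are bounded, iterating Lemma~\ref{l:mem}(b) from the distant past gives $G_i\le-4$ for all these $i$. In both cases $S_k<0$, a contradiction. Hence $S_k=0$ for all $k$, and \eqref{e:balance} follows from \eqref{e:FG}.

\underline{Step 5: the other projections are inactive.} Let $n_k<n<n_{k+1}$ and $\Sigma=\sum_{i=n_k}^{n-1}G_i$. If all terms of $\Sigma$ are at least $2$, then $\Sigma\ge2$. Otherwise \eqref{e:down} gives $G_i<-2$ for $n\le i<n_{k+1}$, and \eqref{e:balance} gives $\Sigma\ge2-o(1)$. Also $\Sigma\le m^{5/2}$ by Lemma~\ref{l:mem}(a). Therefore
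\[
h_{n_k}+\sum_{i=n_k}^{n-1}F_i=\Sigma+o(1)\in(1,m^3),
\]
and the left side equals $h_n$. Together with $S_k=0$, this is \eqref{e:match}. \qed

\subsection{Dynamics of the fronts (Proof of Theorem~\ref{t:main})}

Apply Proposition~\ref{p:red} with $\gamma=\gamma_0$ and the constants \eqref{e:const}. By Proposition~\ref{p:speed}, each solution from Proposition~\ref{p:glue} yields a front, and a periodic solution yields a traveling breather.

\emph{Parts (i) and (ii).} Put $A=\delta L/c_0$ and $y=(c-c_0)/A$. By \eqref{e:cX}, $y(s)+2X(\delta s)/L$ tends to zero uniformly as $\delta\to0$. So for small $\sigma$ and $\delta$, on each loop $y$ is within $1/50$ of the corresponding function $y_0=-2X_0/L$, and $|y|\le1/50$ at the junctions. By the last statement of Lemma~\ref{l:loop}, the set $\{y_0\ge3/8\}$ in a loop is a nonempty interval. It contains all points of the loop with $y>1/2$ and is contained in $\{y>1/4\}$. Thus each loop contains exactly one peak, whose height is within $1/25$ of $\ell_n$. Small loops give small peaks and large loops give large peaks, as required.

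\emph{Part (iii).} A block lasts at most $s_*=6mL/\delta$ in the time $s$. For each of the $m^J$ words $(N_0,\dots,N_{J-1})$, choose one of the fronts just constructed whose itinerary contains this word in these positions. Suppose that two of them satisfy $|y-\tilde y|<1/8$ on $[0,(J+2)s_*]$. A highest point of a peak of $y$ then lies in a peak of $\tilde y$. On the latter peak $y>1/8$, so it lies within a single loop of $y$. The same holds with $y$ and $\tilde y$ exchanged. This matches the peaks of $y$ and $\tilde y$ bijectively and in order, from $s=0$ up to the large peak $J$. Matched heights differ by less than $1/8$, so the two words agree.

The speed is uniformly continuous on $\calA$ by Proposition~\ref{p:speed}(b). Hence the $m^J$ orbits are separated on $[0,(J+2)s_*]$ by a distance independent of $J$. The topological entropy is therefore at least $(\log m)/s_*$.

\emph{Part (iv).} Integrate the second equation in \eqref{e:red}. We have $|\int_0^t(Y(t')-Y(t'-r))\,dt'|\le2r\|Y\|$, and $re^{-\sigma^2r}\nu(r)$ is integrable. So $\int_0^tX-\sigma pt-2\sigma^2\int_0^tY$ is bounded in $t$. By \eqref{e:cX},
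\begin{equation}\label{e:mean}
\frac{a(s)}s-c_0+\frac{2\delta}{c_0}\left(\sigma p+\frac{2\sigma^2}{\delta s}\int_0^{\delta s}Y\,dt\right)\longrightarrow0\qquad(s\to\infty).
\end{equation}
In view of \eqref{e:Y}, it suffices to find an itinerary for which the upper and lower limits of $t^{-1}\int_0^t\calY$ differ by at least $1$.

In a block with $N_k=0$, \eqref{e:balance} gives $M_{n_k}\le2\rho$. By Lemma~\ref{l:mem}(a), on this block
\begin{equation}\label{e:low}
\calY\le d_{n_k}^2/16\le C_1\rho^{4/3}
\end{equation}
with an absolute constant $C_1\ge1$.

Now consider a run of $J$ consecutive blocks with $N_k=m-1$. By \eqref{e:balance}, the sum of $M_n$ over its $Jm$ loops is at least $J(m\rho-1)$. We bound the contributions to this sum. The small loops of the run contribute at most $Jm$, by Lemma~\ref{l:mem}(a). The past before the run contributes at most $\sum_{i=1}^{Jm}m^2/\sqrt{\pi i}\le2m^2\sqrt{Jm}$. Since junctions are at least $1$ apart, a large loop of length $d$ contributes at most
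\[
\sum_{i\ge0}\int_0^d\frac{r^2}4\nu(r+i)\,dr\le\int_0^d\frac{r^2}4\Big(\nu(r)+\frac1{\sqrt{\pi r}}\Big)dr\le d^{5/2}.
\]
Hence, for large $J$, the mean of $d^{5/2}$ over the $J$ large loops is at least $m\rho/2$. By Jensen's inequality, the mean of $d^3$ is at least $(m\rho/2)^{6/5}$. The run has length at most $6mJ$, and $m=K\rho^{2/3}$. So the average of $\calY$ over the run is at least
\begin{equation}\label{e:high}
\frac{(m\rho/2)^{6/5}}{288\,m}=\frac{K^{1/5}}{288\cdot2^{6/5}}\,\rho^{4/3}\ge2C_1\rho^{4/3},
\end{equation}
provided that the absolute constant $K$ was chosen large enough.

Take an itinerary that alternates, for $k\ge0$, between runs of $0$ and runs of $m-1$, with lengths $J_i$ such that $J_{i+1}/(J_1+\dots+J_i)\to\infty$. By \eqref{e:low} and \eqref{e:high}, the lower limit of $t^{-1}\int_0^t\calY$ is at most $C_1\rho^{4/3}$, and its upper limit is at least $2C_1\rho^{4/3}$. With \eqref{e:mean}, this proves (iv). \qed

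\section{Conclusions and outlook}\label{s:end}

The number of critical eigenvalues of a stationary front does not limit the complexity of front motion in \eqref{e:pde}. Two linearly coupled slow fields already produce symbolic dynamics on arbitrarily many symbols. The field $V$ supplies the inertia and the quadratic term in \eqref{e:intro}. The field $W$ supplies the restoring force and, through its continuous spectrum, the memory. Without the memory term, \eqref{e:intro} would be a planar ODE.

Our construction is topological. It does not show that an itinerary determines a unique front, or that the chaotic set is hyperbolic or attracting. In this respect the Shil'nikov orbits of \cite{CHR24} give finer information about the enlarged model. Whether \eqref{e:pde} itself has a strange attractor made of single fronts remains open. Also, our parameters have very large $\theta$ and $D$, and the speed stays close to $c_0$. It would be interesting to continue the breathers of Theorem~\ref{t:main}(ii) numerically to moderate parameters, and to look for fronts that reverse direction chaotically. Equation \eqref{e:speed} is valid for such motions as well.

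Finally, the front leaves a wake in $W$ that survives for a time of order $\delta^{-2}$, while new symbols are produced at a rate of order $\delta$. We therefore expect, but have not proved, that the fractal dimension of $\calA$ tends to infinity as the spectral gap closes.

\appendix
\section{Proof of Lemma~\ref{l:loop} (Leading order form of a loop)}\label{a:loop}

\emph{The unperturbed orbit.} Let $y_*=\ell^2L^2/4$. For $f=z=0$ the function $H$ is constant, so along the orbit
\[
\Delta=(y_*+\tfrac12)e^{-2(y_*-Y_0)},\qquad X_0^2=Y_0+\tfrac12-\Delta .
\]
The last expression is concave in $Y_0$ and has two simple zeros, $y_*$ and $-\frac12+O(e^{-L})$. So the orbit is periodic. By reversibility $X_0$ is odd and $Y_0$ is even, and $X_0<0$ on $(0,T)$. In terms of $r=T-|t|$,
\[
\frac{d|X_0|}{dr}=\frac12-\Delta,\qquad\frac{dY_0}{dr}=|X_0| .
\]
Thus $\Delta$ increases with $r$, and $|X_0|$ is concave in $r$ and at most $r/2$. As long as $Y_0\le y_*-L$, we have $0<\Delta\le e^{-L}$, and integration gives
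\begin{equation}\label{e:parab}
|X_0|=\frac r2+O(re^{-L}),\qquad Y_0=\frac{r^2}4-\frac12+O\big((1+r^2)e^{-L}\big).
\end{equation}
This stage ends at $r=\ell L+O(1)$. The remaining time to the top is
\[
\int_0^L\frac{dv}{\sqrt{(y_*+\frac12)(1-e^{-2v})-v}}\le\frac CL\int_0^L\frac{dv}{\sqrt{\min(v,1)}}=O(1).
\]
Hence $T=\ell L+O(1)$ and $\max|X_0|=\ell L/2+O(1)$, and (a) holds for $(X_0,Y_0)$. In the first stage, (b) follows from \eqref{e:parab}. In the second stage $r\ge L/3$, and
\[
e^{-2Y_0}(|X_0|+|1-2\Delta|)\le e^{-r^2/2+O(L)}=O(e^{-r^2/4}).
\]

\emph{The perturbed orbit.} Let $v_1=X-X_0$, $v_2=Y-Y_0$ and $v=(v_1^2+v_2^2)^{1/2}$. Then $v(0)=0$ and
\[
\tfrac12(v^2)'=(2X_0+v_1)v_1^2+v_1f-\sigma v_2z .
\]
We have $X_0\le0$ on $[0,T]$ and $X_0\le\frac12$ on $[T,T+1]$. As long as $v\le1/L$, it follows that
\[
v'\le\big(\mathbf 1_{[T,T+1]}+1/L\big)v+2\sigma L^2 .
\]
Gronwall's inequality gives $v=O(\sigma L^3)$ on $[0,T+1]$. The substitution $(t,X)\mapsto(-t,-X)$ gives the same bound on $[-T-1,0]$. Since $\sigma=e^{-L^2/2}$, the estimates (a) and (b) carry over to $(X,Y)$.

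On $[\pm T-1,\pm T+1]$ we have $X'=\frac12-\Delta+f=\frac12+o(1)$. So $X$ has exactly one zero there, at distance $O(\sigma L^3)$ from $\pm T$.

Finally, let $(\ell,f,z)$ converge, with $f$ and $z$ converging weak$^*$. The solutions are uniformly Lipschitz, and every uniform limit solves the integrated form of \eqref{e:loop} with the limiting data. By uniqueness, the solutions converge uniformly. The lower bound on $X'$ then gives convergence of the two zeros. \qed

\begin{thebibliography}{99}

\bibitem{ALC19} M.-S. Abdelouahab, R. Lozi, G. Chen. Complex canard explosion in a fractional-order FitzHugh-Nagumo model. \emph{Int. J. Bifurcation Chaos} 29 (2019), 1950111.

\bibitem{AHM08} M. Alfaro, D. Hilhorst, H. Matano. The singular limit of the Allen-Cahn equation and the FitzHugh-Nagumo system. \emph{J. Differential Equations} 245 (2008), 505--565.

\bibitem{BCDD81} E. Beno\^it, J.-L. Callot, F. Diener, M. Diener. Chasse au canard. \emph{Collect. Math.} 32 (1981), 37--119.

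\bibitem{CP89} J. Carr, R.L. Pego. Metastable patterns in solutions of $u_t=\epsilon^2u_{xx}-f(u)$. \emph{Comm. Pure Appl. Math.} 42 (1989), 523--576.

\bibitem{CDHR15} M. Chirilus-Bruckner, A. Doelman, P. van Heijster, J.D.M. Rademacher. Butterfly catastrophe for fronts in a three-component reaction-diffusion system. \emph{J. Nonlinear Sci.} 25 (2015), 87--129.

\bibitem{CHIR19} M. Chirilus-Bruckner, P. van Heijster, H. Ikeda, J.D.M. Rademacher. Unfolding symmetric Bogdanov-Takens bifurcations for front dynamics in a reaction-diffusion system. \emph{J. Nonlinear Sci.} 29 (2019), 2911--2953.

\bibitem{CHR24} M. Chirilus-Bruckner, P. van Heijster, J.D.M. Rademacher. Chaotic motion and singularity structures of front solutions in multi-component FitzHugh-Nagumo-type systems. arXiv:2406.04458.

\bibitem{DGKKOW12} M. Desroches, J. Guckenheimer, B. Krauskopf, C. Kuehn, H.M. Osinga, M. Wechselberger. Mixed-mode oscillations with multiple time scales. \emph{SIAM Rev.} 54 (2012), 211--288.

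\bibitem{DHK09} A. Doelman, P. van Heijster, T.J. Kaper. Pulse dynamics in a three-component system: existence analysis. \emph{J. Dynam. Differential Equations} 21 (2009), 73--115.

\bibitem{FM77} P.C. Fife, J.B. McLeod. The approach of solutions of nonlinear diffusion equations to travelling front solutions. \emph{Arch. Rational Mech. Anal.} 65 (1977), 335--361.

\bibitem{G08} J. Guckenheimer. Singular Hopf bifurcation in systems with two slow variables. \emph{SIAM J. Appl. Dyn. Syst.} 7 (2008), 1355--1377.

\bibitem{H09} R. Haiduc. Horseshoes in the forced van der Pol system. \emph{Nonlinearity} 22 (2009), 213--237.

\bibitem{KS01} M. Krupa, P. Szmolyan. Extending geometric singular perturbation theory to nonhyperbolic points: fold and canard points in two dimensions. \emph{SIAM J. Math. Anal.} 33 (2001), 286--314.

\bibitem{KT16} M. Krupa, J.D. Touboul. Complex oscillations in the delayed FitzHugh-Nagumo equation. \emph{J. Nonlinear Sci.} 26 (2016), 43--81.

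\bibitem{L90} X.-B. Lin. Using Melnikov's method to solve Silnikov's problems. \emph{Proc. Roy. Soc. Edinburgh Sect. A} 116 (1990), 295--325.

\bibitem{Lu95} A. Lunardi. \emph{Analytic Semigroups and Optimal Regularity in Parabolic Problems}. Birkh\"auser, 1995.

\bibitem{MZ09} A. Mielke, S. Zelik. Multi-pulse evolution and space-time chaos in dissipative systems. \emph{Mem. Amer. Math. Soc.} 198 (2009), no. 925.

\bibitem{PZ08} A. Pokrovskii, A. Zhezherun. Topological degree in analysis of chaotic behavior in singularly perturbed systems. \emph{Chaos} 18 (2008), 023130.

\bibitem{SOBP97} C.P. Schenk, M. Or-Guil, M. Bode, H.-G. Purwins. Interacting pulses in three-component reaction-diffusion systems on two-dimensional domains. \emph{Phys. Rev. Lett.} 78 (1997), 3781--3784.

\bibitem{TZ10} D. Turaev, S. Zelik. Analytical proof of space-time chaos in Ginzburg-Landau equations. \emph{Discrete Contin. Dyn. Syst.} 28 (2010), 1713--1751.

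\end{thebibliography}
\end{document}
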